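\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\newtheorem{exmp}[remark]{\bf Example}

\title[Finite predictors of arbitrary ARMA processes]{Closed form and asymptotics of the finite predictor for arbitrary multivariate ARMA processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed-form expression for the finite predictor coefficients of every multivariate stationary process with a rational spectral density. The density may have any rank and may have zeros on the unit circle, and the size of the matrices involved is the McMillan degree of the process. We use the expression to find the asymptotic behavior of the sum in Baxter's inequality for all such processes. In the absence of unit roots, we show that the inequality is two-sided, removing a dominant-pole hypothesis of Inoue. In their presence, we show that the finite predictor is asymptotically a Riesz mean of the infinite one. We also obtain asymptotics of Fisher--Hartwig type, governed by the partial multiplicities of the unit roots, for the prediction error and, in the full-rank case, for the partial autocorrelation and the block Toeplitz determinant.
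\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $\T$ and $\D$ be the unit circle and the open unit disk in $\C$. By a $d$-variate ARMA process we mean a centered, weakly stationary, $\C^d$-valued process $\{X_k:k\in\Z\}$ with a rational spectral density $w\not\equiv0$. If $w$ has rank $r$ almost everywhere, then $w=hh^*$ on $\T$ for a rational $d\times r$ matrix function $h$ such that
\begin{equation}\label{eq:outer}
\text{$h$ has no poles in $\overline{\D}$, and $\rank h(z)=r$ for $z\in\D$.}
\end{equation}
Finite predictor coefficients are matrices $\phi_{n,j}\in\C^{d\times d}$ for which the best linear predictor of $X_0$ from $X_{-n},\dots,X_{-1}$ is
\begin{equation}\label{eq:pred}
P_{[-n,-1]}X_0=\phi_{n,1}X_{-1}+\cdots+\phi_{n,n}X_{-n}.
\end{equation}
They are unique when $r=d$.

Inoue \cite[Theorem 6]{I20} expressed $\phi_{n,j}$ in closed form, through matrices whose sizes do not depend on $n$, under the additional condition
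\begin{equation}\label{eq:inv}
r=d\quad\text{and}\quad \det h(z)\ne0\ \text{ for } z\in\T.
\end{equation}
In \cite{I23} he did the same for the inverse covariance matrix, again under (\ref{eq:inv}). Both proofs rest on series expansions of the kind developed in \cite{IK,IKP}. These assume that $w^{-1}$ is integrable, which for rational $w$ is equivalent to (\ref{eq:inv}). The condition excludes overdifferenced series, the differences of cointegrated series, and the singular processes of dynamic factor analysis \cite{LDA}.

Our main result, Theorem \ref{thm:main}, is a closed-form expression for $\phi_{n,j}$ that holds for every ARMA process and every $n\ge1$. Unlike that of \cite{I20}, it does not require a second factorization $w=h_\sharp^*h_\sharp$, and the size of its matrices is the McMillan degree of $h$. Corollary \ref{cor:toep} removes the assumption on unit roots from the result of \cite{I23} as well.

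The expression allows us to determine, for every ARMA process, the behavior of $\sum_{j=1}^n\|\phi_{n,j}-\phi_j\|$, where the $\phi_j$ are the infinite predictor coefficients. Under (\ref{eq:inv}), Baxter's inequality (see \cite{Bax,IKP}) bounds this sum by a multiple of $\sum_{j>n}\|\phi_j\|$. Inoue \cite[Section 6]{I20} found its asymptotics when $h^{-1}$ has a single pole of smallest modulus, and asked what happens otherwise. Theorem \ref{thm:stable} answers this question: the two sums are always of the same order, and their ratio is asymptotically almost periodic. When $h$ has zeros on $\T$, with largest partial multiplicity $m\ge1$, we prove in Theorem \ref{thm:riesz} that
\[
\phi_{n,j}=\Bigl(1-\frac jn\Bigr)^m\phi_j+O\Bigl(\frac{\min(j,n+1-j)^{m-1}}{n}\Bigr)
\]
uniformly in $1\le j\le n$. This leads to the limit
\[
\lim_{n\to\infty}\frac{\sum_{j=1}^n\|\phi_{n,j}-\phi_j\|}{\sum_{j=1}^n\|\phi_j\|}=1-\binom{2m}{m}^{-1},
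\]
which depends on the process only through $m$. Theorem \ref{thm:FH} gives the leading terms for the prediction error, the partial autocorrelation and the block Toeplitz determinant. Every partial multiplicity of every unit root enters there.

We obtain the closed form by regressing on the initial state of a state-space model. This device is classical in the computation of exact likelihoods \cite{New,HT} and in Kalman filtering \cite{KSH}; see also \cite{GK} for state-space inversion formulas for block Toeplitz matrices with rational symbols. Convergence of the Kalman filter in the presence of unit roots is proved in \cite{CGS}. We claim no novelty for the device, and most of our work lies in the asymptotic analysis. Its key step is to match the zeros of $h$ on $\T$ with the Jordan structure of a matrix $F$ and then to diagonalize a Gram matrix asymptotically by Legendre polynomials, much as in regression on trends \cite{GR}.

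Several of the unit-root results have univariate predecessors. For $d=1$, the asymptotics of the prediction error, the partial autocorrelation and the determinant follow from Mart\'{\i}nez-Finkelshtein et al.\ \cite[Theorems 3 and 4]{MMS}, and the last goes back to Widom \cite{Wid}; see \cite{CK} for recent related work. For a scalar symbol with one zero, the profile $x^{m-1}(1-x)^m$ behind Theorem \ref{thm:riesz} is due to Rambour and Seghier \cite{RS}; see also \cite{Bo}. The multivariate results in \cite{IKP} concern a single scalar fractional factor, with exponent of modulus less than $1/2$. To our knowledge, Theorems \ref{thm:riesz} and \ref{thm:FH} are new for $d\ge2$, where zeros have directions and cannot be removed by a scalar factor.

Section \ref{sec:2} sets up the state-space model, and Section \ref{sec:3} relates it to the zeros of $h$. The matrices that make up the closed form are defined in Section \ref{sec:4}, and the closed form is stated in Section \ref{sec:5}. Section \ref{sec:6} contains the applications. The longer proofs are collected in the appendices.

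\section{Preliminaries}\label{sec:2}

For a matrix $a$, we denote by $\|a\|$ its operator norm, by $a^+$ its Moore--Penrose inverse, and by $a^{*k}$ the power $(a^*)^k$. For random vectors we put $\langle x,y\rangle:=E[xy^*]$. The operator $P_{[k,l]}$ projects each entry of a random vector orthogonally onto the span of the entries of $X_k,\dots,X_l$. We write
\[
\gamma(k):=\langle X_k,X_0\rangle=\int_{-\pi}^{\pi}e^{-ik\theta}w(e^{i\theta})\frac{d\theta}{2\pi},
\qquad T_n(w):=(\gamma(s-t))_{1\le s,t\le n},
\]
and $v_n$ for the covariance matrix of $X_0-P_{[-n,-1]}X_0$.

It is classical \cite{Roz} that a factor $h(z)=\sum_{j\ge0}c_jz^j$ with (\ref{eq:outer}) exists, and that $X_k=\sum_{j\ge0}c_j\varepsilon_{k-j}$ for an $r$-variate process with $\langle\varepsilon_k,\varepsilon_l\rangle=\delta_{kl}I_r$. We exclude the trivial case of constant $h$.

We use the following facts from linear system theory \cite{Ka}. A pair $(C,A)$ is \emph{observable} if $\bigcap_{k\ge0}\ker CA^k=\{0\}$, and $(A,G)$ is \emph{controllable} if $(G^*,A^*)$ is observable. The space $\bigcap_k\ker CA^k$ and the controllability of $(A,B)$ are unchanged when $A$ is replaced by $A-BC$. If $(C,A)$ is observable, then $A-BC$ is nilpotent for some $B$. Finally, $h$ has a minimal realization
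\[
h(z)=c_0+zC(I_N-zA)^{-1}G,\qquad A\in\C^{N\times N},\ G\in\C^{N\times r},\ C\in\C^{d\times N},
\]
in which $(C,A)$ is observable, $(A,G)$ is controllable, and the eigenvalues of $A$ lie in $\D$. The integer $N\ge1$ is the McMillan degree of $h$.

The state $s_k:=\sum_{j\ge1}A^{j-1}G\varepsilon_{k-j}$ satisfies
\begin{equation}\label{eq:ss}
X_k=Cs_k+c_0\varepsilon_k,\qquad s_{k+1}=As_k+G\varepsilon_k,\qquad \langle s_k,\varepsilon_l\rangle=0\quad(l\ge k).
\end{equation}
Its covariance $\Lambda:=\langle s_0,s_0\rangle$ is the unique solution of $\Lambda=A\Lambda A^*+GG^*$, and it is positive definite by controllability. Since $c_0$ has rank $r$, we have $c_0^+c_0=I_r$. Put
\[
H:=c_0^+C,\qquad Q:=I_d-c_0c_0^+,\qquad \cN:=\bigcap_{k\ge0}\ker QC(A-GH)^k.
\]
The pair $(QC,A-GH)$ induces an observable pair on $\C^N/\cN$. We can therefore fix $B'\in\C^{N\times d}$ such that $A-GH-B'QC$ is nilpotent on this quotient. Define
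\[
B:=Gc_0^++B'Q,\qquad F:=A-BC=A-GH-B'QC.
\]
Then $Bc_0=G$, the pair $(C,F)$ is observable, and $(F,B)$ is controllable. Moreover,
\begin{equation}\label{eq:N}
F\cN\subset\cN,\qquad \ran F^N\subset\cN,\qquad \cN=\bigcap_{k=0}^{N-1}\ker QCF^k,\qquad QCF^k=0\quad(k\ge N),
\end{equation}
and $Cx=c_0Hx$ for $x\in\cN$. When $r=d$, all this reduces to $Q=0$, $\cN=\C^N$ and $B=Gc_0^{-1}$.

We set
\[
\phi_0:=-I_d,\qquad \phi_j:=CF^{j-1}B\quad(j\ge1),\qquad a_j:=c_0^+\phi_j\quad(j\ge0).
\]
Then $(I_d-\sum_{j\ge1}\phi_jz^j)h(z)=c_0$ near $z=0$, so $\phi_j$ and $a_j$ agree with those of \cite{I20} under (\ref{eq:inv}). We call the $\phi_j$ infinite predictor coefficients in all cases, although they do not tend to zero if $h$ has zeros on $\T$. By (\ref{eq:ss}) we have $s_{k+1}=Fs_k+BX_k$, and iteration gives
\begin{equation}\label{eq:Y}
Y_k:=-\sum_{i=0}^k\phi_{k-i}X_i=CF^ks_0+c_0\varepsilon_k,\qquad k\ge0.
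\end{equation}

\section{Correspondence between the zeros of $h$ and the eigenvalues of $F$}\label{sec:3}

Let $\zeta\in\T$. Near $\bar\zeta$, the function $h$ has a local Smith form
\[
h(z)=e_1(z)\begin{pmatrix}\operatorname{diag}\bigl((z-\bar\zeta)^{\kappa_{\zeta,1}},\dots,(z-\bar\zeta)^{\kappa_{\zeta,r}}\bigr)\\0\end{pmatrix}e_2(z),
\]
with $e_1$ and $e_2$ holomorphic and invertible. The integers $\kappa_{\zeta,i}\ge0$ are the \emph{partial multiplicities} of $h$ at $\bar\zeta$. Put
\[
\cZ:=\{\zeta\in\T:\rank h(\bar\zeta)<r\},\qquad m:=\max_{\zeta\in\T,\,i}\kappa_{\zeta,i}.
\]
The set $\cZ$ is finite, and it is empty exactly when $m=0$. If $r=d$, then $m$ is the highest order of a pole of $h^{-1}$ on $\T$. For $k\ge0$, let
\[
U_{\zeta,k}:=\{u(\bar\zeta): u\text{ is holomorphic near }\bar\zeta,\ h(z)u(z)=O(|z-\bar\zeta|^{k+1})\}\subset\C^r.
\]
These spaces decrease in $k$, and the Smith form shows that $\dim U_{\zeta,k}=\#\{i:\kappa_{\zeta,i}>k\}$. With $\Pi_{\zeta,k}$ the orthogonal projection onto $U_{\zeta,k}$, define
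\[
D_\zeta:=\sum_{k\ge0}\Pi_{\zeta,k}.
\]
This Hermitian matrix has eigenvalues $\kappa_{\zeta,1},\dots,\kappa_{\zeta,r}$. Evaluating on its eigenspaces, we find that
\begin{equation}\label{eq:D}
\sum_{k\ge0}(2k+1)\Pi_{\zeta,k}=D_\zeta^2,\qquad
\sum_{k\ge0}(-1)^k(2k+1)\Pi_{\zeta,k}=-D_\zeta\cos(\pi D_\zeta).
\end{equation}

Let $\Delta_\lambda$ be the spectral projection of $F$ onto its generalized eigenspace $\cK_\lambda$ at $\lambda$, and put $F_{\lambda,a}:=(F-\lambda I_N)^a\Delta_\lambda$. The \emph{index} of $\lambda$ is the least $a\ge0$ with $F_{\lambda,a}=0$. We have
\begin{equation}\label{eq:Fk}
F^k=\sum_\lambda\sum_{a=0}^{\min(k,N-1)}\binom ka\lambda^{k-a}F_{\lambda,a},\qquad k\ge0,
\end{equation}
where $\lambda$ runs over the eigenvalues and $0^0=1$. By (\ref{eq:N}), $\cK_\lambda\subset\cN$ for $\lambda\ne0$. For $\zeta\in\T$ and $x\in\cK_\zeta$, we can write $HF^lx=\zeta^lp_x(l)$, $l\in\Z$, with a $\C^r$-valued polynomial $p_x$. Here and below, negative powers of $F$ are taken on the eigenspaces in question.

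\begin{theorem}\label{thm:corr}
All eigenvalues of $F$ lie in $\overline{\D}$. For $\zeta\in\T$, the map $x\mapsto p_x$ is injective on $\cK_\zeta$, and $U_{\zeta,k}$ is the set of coefficients of $l^k$ in the polynomials $p_x$ of degree at most $k$. Consequently, $\dim\cK_\zeta=\sum_k\dim U_{\zeta,k}$, and the index of $\zeta$ is $\max_i\kappa_{\zeta,i}$.
\end{theorem}

The proof is in Appendix \ref{app:A}.

\section{Building block matrices}\label{sec:4}

For $n\ge0$, define
\[
W_n:=\sum_{k=0}^{n-1}F^{*k}H^*HF^k,\qquad R_n:=\sum_{k=0}^{n-1}F^{*k}C^*QCF^k,\qquad M_n:=\Lambda^{-1}+W_n.
\]
Let $E_n:=I_N-R_n^+R_n$ be the orthogonal projection onto $\ker R_n$, and put
\[
S_n:=(E_nM_nE_n)^+,\qquad S_n':=(I_N-S_nM_n)R_n^+.
\]
If the columns of $J$ form a basis of $\ker R_n$, then $S_n=J(J^*M_nJ)^{-1}J^*$. Hence
\begin{equation}\label{eq:S}
S_nE_n=S_n=S_n^*,\qquad S_nM_nE_n=E_n,\qquad S_nM_nS_n=S_n.
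\end{equation}
By (\ref{eq:N}), we have $R_n=R_N$ and $\ker R_n=\cN$ for $n\ge N$. For $j\ge1$, define
\[
\Xi_j:=H^*c_0^+-F^*W_{j-1}B,\qquad \Xi_j':=C^*Q-F^*R_{j-1}B.
\]
Equivalently,
\begin{equation}\label{eq:Xi}
\Xi_j=-\sum_{i=0}^{j-1}F^{*i}H^*a_i,\qquad \Xi_j'=-\sum_{i=0}^{j-1}F^{*i}C^*Q\phi_i.
\end{equation}

The sums $W_n$ and $R_n$ can be evaluated for any $F$. Put
\[
g_{n,u}(z):=
\begin{cases}
\displaystyle\frac1{(1-z)^{u+1}}-\sum_{i=0}^{\min(u,n)}\binom ni\frac{z^{n-i}}{(1-z)^{u+1-i}},&z\ne1,\\[2ex]
\displaystyle\binom n{u+1},&z=1.
\end{cases}
\]

\begin{lemma}\label{lem:W}
For $V\in\C^{N\times N}$ and $n\ge0$, the sum $\sum_{k=0}^{n-1}F^{*k}VF^k$ equals
\[
\sum_{\lambda,\lambda'}\sum_{a,b=0}^{N-1}\sum_{u=\max(a,b)}^{a+b}\binom ua\binom a{u-b}\bar\lambda^{u-a}(\lambda')^{u-b}g_{n,u}(\bar\lambda\lambda')\,F_{\lambda,a}^*VF_{\lambda',b}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
Counting pairs of subsets of a $k$-set by the size $u$ of their union gives $\binom ka\binom kb=\sum_u\binom ua\binom a{u-b}\binom ku$. Also $\sum_{k=u}^{n-1}\binom kuz^{k-u}=g_{n,u}(z)$. For $z\neq1$ this follows by differentiating $(1-z^n)/(1-z)$ $u$ times, and for $z=1$ it follows from Pascal's rule. Now insert (\ref{eq:Fk}).
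\end{proof}

\section{Closed-form expression for finite predictor coefficients}\label{sec:5}

We can now state the main theorem, which is proved in Appendix \ref{app:B}.

\begin{theorem}\label{thm:main}
Let $\{X_k\}$ be any $d$-variate ARMA process. For every $n\ge1$, equation $(\ref{eq:pred})$ holds with
\begin{equation}\label{eq:main}
\phi_{n,j}=CF^{j-1}B+CF^n\bigl\{S_nF^{*(n-j)}\Xi_j+S_n'F^{*(n-j)}\Xi_j'\bigr\},\qquad 1\le j\le n,
\end{equation}
and
\begin{equation}\label{eq:v}
v_n=c_0c_0^*+CF^nS_nF^{*n}C^*.
\end{equation}
In particular, if $r=d$, then
\[
\phi_{n,j}=CF^{j-1}B+CF^n(\Lambda^{-1}+W_n)^{-1}F^{*(n-j)}(H^*c_0^{-1}-F^*W_{j-1}B).
\]
\end{theorem}

By (\ref{eq:Fk}) and Lemma \ref{lem:W}, neither the sizes of the matrices nor the number of terms in (\ref{eq:main}) grows with $n$. When $r<d$, the symbol $\phi_{n,j}$ will from now on denote the solution (\ref{eq:main}).

\begin{corollary}\label{cor:toep}
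Let $r=d$, and put $\Gamma_{n,s}:=F^{*(s-1)}\Xi_{n-s+1}$. For $1\le t\le s\le n$, the $(s,t)$ block of the Hermitian matrix $T_n(w)^{-1}$ is
\[
a_0^*a_{s-t}+B^*W_{n-s}F^{s-t}B-\Gamma_{n,s}^*S_n\Gamma_{n,t}.
\]
Moreover, $\det T_n(w)=|\det c_0|^{2n}\det(I_N+\Lambda W_n)$.
\end{corollary}

\begin{proof}[\bf Proof]
Let $\mathbf A$ be the lower triangular block matrix $(a_{s-t})_{1\le t\le s\le n}$, and let $\mathbf O$ be the block column $(HF^{s-1})_{1\le s\le n}$. By (\ref{eq:Y}), $\mathbf AT_n(w)\mathbf A^*=I+\mathbf O\Lambda\mathbf O^*$. Since $\mathbf O^*\mathbf O=W_n$, this gives the determinant, and Woodbury's identity gives $T_n(w)^{-1}=\mathbf A^*(I-\mathbf OS_n\mathbf O^*)\mathbf A$. The $(s,t)$ block of $\mathbf A^*\mathbf A$ is $a_0^*a_{s-t}+B^*W_{n-s}F^{s-t}B$. By (\ref{eq:Xi}), the $s$th block of $\mathbf O^*\mathbf A$ is $-\Gamma_{n,s}$.
\end{proof}

\begin{exmp}
Let $h(z)=I_d-zF$, where $F$ is invertible with spectral radius at most $1$. We may take $A=0$, $C=I_d$ and $B=-F$, so that $\Lambda=FF^*$, $S_n=FW_{n+1}^{-1}F^*$ and $\Xi_j=W_j$. Theorem \ref{thm:main} gives
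\[
\phi_{n,j}=-F^{n+1}W_{n+1}^{-1}W_{n+1-j}F^{j-n-1},\qquad W_n=\sum_{k=0}^{n-1}F^{*k}F^k.
\]
For unitary $F$, this is $-(1-j/(n+1))F^j$. If instead $F$ has $d$ distinct eigenvalues in $\D$, then \cite{I20} applies too, but with matrices of size $d^2$ rather than $d$.
\end{exmp}

\begin{remark}
The rank of the Hankel matrix $(\phi_{i+j-1})_{i,j\ge1}$ is $N$, so even the first term of (\ref{eq:main}) cannot be written in that form with a smaller $F$. The matrices $F^j$, $W_j$ and $R_j$, $j\le n$, can be generated recursively. Thus (\ref{eq:main}) yields $\phi_{n,1},\dots,\phi_{n,n}$ in $O(n)$ arithmetic operations, as the formula of \cite{I20} does under (\ref{eq:inv}).
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:main} uses only (\ref{eq:ss}), $\Lambda>0$, $\rank c_0=r$ and $Bc_0=G$. It therefore applies directly to a model whose transfer function has zeros in $\D\setminus\{0\}$, without any spectral factorization. In that case, the matrices $CF^{j-1}B$ are no longer the infinite predictor coefficients.
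\end{remark}

\section{Applications}\label{sec:6}

\subsection{Processes without unit roots}
Suppose that $m=0$. By Theorem \ref{thm:corr}, the spectral radius $\varrho$ of $F$ is less than $1$. If $\varrho=0$, then $\phi_{n,j}=\phi_j$ for $n\ge N$, so we assume $\varrho>0$. The matrices $W_n,R_n,S_n,S_n',\Xi_n,\Xi_n'$ converge, and we denote their limits by dropping the subscript. For $V\in\C^{d\times N}$, put
\[
Z_k:=SF^{*k}\Xi+S'F^{*k}\Xi',\qquad
\nu_1(V):=\sum_{k=0}^\infty\|VZ_k\|,\qquad \nu_2(V):=\sum_{k=0}^\infty\|VF^kB\|.
\]
Let $\mu$ be the largest index of an eigenvalue of modulus $\varrho$, and let $\lambda_1,\dots,\lambda_p$ be the eigenvalues of modulus $\varrho$ and index $\mu$. Put $\omega:=(\lambda_1/\varrho,\dots,\lambda_p/\varrho)\in\T^p$ and
\[
V(g):=\frac1{(\mu-1)!}\sum_{i=1}^pg_i\lambda_i^{1-\mu}CF_{\lambda_i,\mu-1},\qquad g\in\T^p.
\]

\begin{theorem}\label{thm:stable}
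Assume $m=0$ and $\varrho>0$. Then $\nu_1$ and $\nu_2$ are norms, $V(g)\ne0$ for all $g\in\T^p$, and
\begin{align*}
\sum_{j=1}^n\|\phi_{n,j}-\phi_j\|&=n^{\mu-1}\varrho^n\{\nu_1(V(\omega^n))+O(n^{-1})\},\\
\sum_{j=n+1}^\infty\|\phi_j\|&=n^{\mu-1}\varrho^n\{\nu_2(V(\omega^n))+O(n^{-1})\}.
\end{align*}
The limit points of the ratio of the first sum to the second are the numbers $\nu_1(V(g))/\nu_2(V(g))$, where $g$ ranges over the closed subgroup of $\T^p$ generated by $\omega$. They form a compact subset of $(0,\infty)$.
\end{theorem}

\begin{proof}[\bf Proof]
Put $Z_{n,k}:=S_nF^{*k}\Xi_{n-k}+S_n'F^{*k}\Xi_{n-k}'$, so that $\phi_{n,j}-\phi_j=CF^nZ_{n,n-j}$. Since $W-W_n=F^{*n}WF^n$ and $R_n=R$ for $n\ge N$, both $S_n-S$ and $S_n'-S'$ are $O(\|F^n\|^2)$. We also have
\[
F^{*k}(\Xi_{n-k}-\Xi)=F^{*n}WF^{n-k-1}B,
\]
and the same identity holds with $\Xi'$ and $R$ in place of $\Xi$ and $W$. As $\sum_k\|F^k\|<\infty$, it follows that
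\begin{equation}\label{eq:Z}
\sum_{k<n}\|Z_{n,k}-Z_k\|+\sum_{k\ge n}\|Z_k\|=O(\|F^n\|).
\end{equation}
Hence the first sum in the theorem is $\nu_1(CF^n)+O(\|F^n\|^2)$. The second is exactly $\nu_2(CF^n)$. By (\ref{eq:Fk}),
\[
CF^n=n^{\mu-1}\varrho^n\{V(\omega^n)+O(n^{-1})\},\qquad \|F^n\|=O(n^{\mu-1}\varrho^n),
\]
and the two expansions follow.

The seminorm $\nu_2$ is a norm because $(F,B)$ is controllable. Suppose that $\nu_1(V)=0$. Appendix \ref{app:B} shows that $P_{[0,n-1]}s_0=\sum_{k<n}Z_{n,k}X_k$, so (\ref{eq:Z}) gives $P_{[0,n-1]}Vs_0\to0$ in mean square. The norms of these projections are nondecreasing in $n$, so they all vanish. Thus $0=\langle Vs_0,X_k\rangle=V\Lambda A^{*k}C^*$ for all $k\ge0$, and observability gives $V=0$.

Next, $V(g)\Delta_{\lambda_1}$ is a nonzero multiple of $CF_{\lambda_1,\mu-1}$. The nonzero columns of $F_{\lambda_1,\mu-1}$ are eigenvectors of $F$, and $C$ annihilates no eigenvector, by observability. Hence $V(g)\ne0$. The last assertions follow because every tail of $\{\omega^n\}$ is dense in the closed subgroup generated by $\omega$.
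\end{proof}

The hypothesis of \cite[Section 6]{I20} implies $p=1$, in which case the ratio converges. In general it does not.

\begin{exmp}
Let $h(z)=(1-z^2/2)/(1+z/2)$. We may take $C=(1,0)$, $B=-(1/2,1/2)^\top$ and
\[
F=\begin{pmatrix}0&1\\1/2&0\end{pmatrix},\qquad\text{so that}\qquad
\Lambda=\begin{pmatrix}1/3&1/4\\1/4&1/4\end{pmatrix},\quad W=\tfrac43I_2.
\]
Then $Z_0=(5/14,2/7)^\top$, $Z_1=(1/4,1/4)^\top$ and $Z_{k+2}=Z_k/2$. The row $CF^n$ is proportional to $(1,0)$ for even $n$ and to $(0,1)$ for odd $n$. The ratio therefore tends to $17/28$ along even $n$ and to $5/7$ along odd $n$.
\end{exmp}

\subsection{Processes with unit roots}
The next two theorems are proved in Appendices \ref{app:C} and \ref{app:D}. Sums over $\zeta$ run over $\cZ$.

\begin{theorem}\label{thm:riesz}
Assume $m\ge1$. There is a constant $K<\infty$ such that
\begin{equation}\label{eq:riesz}
\Bigl\|\phi_{n,j}-\Bigl(1-\frac jn\Bigr)^m\phi_j\Bigr\|\le K\,\frac{\min(j,n+1-j)^{m-1}}n,\qquad 1\le j\le n.
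\end{equation}
The limit $\chi:=\lim_{n\to\infty}n^{-1}\sum_{j=1}^nj^{1-m}\|\phi_j\|$ exists in $(0,\infty)$, and, as $n\to\infty$,
\begin{equation}\label{eq:sums}
\sum_{j=1}^n\|\phi_j\|\sim\frac\chi mn^m,\qquad
\sum_{j=1}^n\|\phi_{n,j}-\phi_j\|\sim\Bigl\{1-\binom{2m}m^{-1}\Bigr\}\frac\chi mn^m.
\end{equation}
\end{theorem}

When $r=d$, the factorization of $w(\bar z)$ gives a function $h_\sharp$ that satisfies (\ref{eq:outer}) and $w=h_\sharp^*h_\sharp$ on $\T$. The phase function $\Phi:=h^{-1}h_\sharp^*$ is rational on $\T$ and unitary almost everywhere. It therefore extends holomorphically to a neighborhood of $\T$ and is unitary at the zeros of $h$ as well.

\begin{theorem}\label{thm:FH}
Assume $m\ge1$. As $n\to\infty$,
\begin{equation}\label{eq:vn}
v_n=c_0\Bigl\{I_r+\frac1n\sum_\zeta D_\zeta^2\Bigr\}c_0^*+O(n^{-2}),
\end{equation}
and, for each fixed $j$,
\begin{equation}\label{eq:fixed}
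\phi_{n,j}=\phi_j-\frac1n\,c_0\sum_\zeta D_\zeta^2\sum_{i=0}^{j-1}\zeta^{j-i}a_i+O(n^{-2}).
\end{equation}
If $r=d$, then also
\begin{equation}\label{eq:pacf}
c_0^{-1}\phi_{n,n}h_\sharp(0)^*=-\frac1n\sum_\zeta\zeta^nD_\zeta\cos(\pi D_\zeta)\Phi(\bar\zeta)+O(n^{-2}),
\end{equation}
and there is a constant $K_0\in(0,\infty)$ such that
\begin{equation}\label{eq:det}
\det T_n(w)=K_0|\det c_0|^{2n}n^{\varkappa}\{1+O(n^{-1})\},\qquad \varkappa:=\sum_\zeta\sum_{i=1}^d\kappa_{\zeta,i}^2.
\end{equation}
\end{theorem}

Up to constant unitary factors and an error $O(n^{-2})$, the left side of (\ref{eq:pacf}) is the partial autocorrelation. The coefficient of $\zeta^n/n$ on the right has the partial multiplicities at $\bar\zeta$ as its singular values.

\begin{exmp}
The functions $h(z)=(1-z)I_2$ and $h(z)=I_2-z\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ have the same determinant. However, $D_1=I_2$ for the first and $D_1=\operatorname{diag}(2,0)$ for the second. The exponent $\varkappa$ is $2$ and $4$, respectively, and the limiting ratio of the second sum in (\ref{eq:sums}) to the first is $1/2$ and $5/6$. So these asymptotics cannot be read off from $\det w$.
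\end{exmp}

\begin{remark}
All the estimates concern a fixed process, and we do not claim uniformity as zeros of $h$ approach $\T$ or each other. For $j$ and $n-j$ both of order $n$, formula (\ref{eq:riesz}) resolves only the largest multiplicity $m$; the smaller ones fall into its error term.
\end{remark}

\appendix

\section{Proof of Theorem \ref{thm:corr}}\label{app:A}

Suppose that $Fx=\lambda x$ with $|\lambda|>1$, and put $u:=-Hx$ and $z:=1/\lambda$. Since $x\in\cN$, we have $Cx=-c_0u$, and so $\lambda x=Ax+Gu$. Thus $x=z(I_N-zA)^{-1}Gu$ and $h(z)u=c_0u+Cx=0$. By (\ref{eq:outer}), $u=0$, and hence $x=0$. This proves the first assertion.

Let $\zeta\in\T$ and $x\in\cK_\zeta$. If $p_x=0$, then $CF^lx=c_0HF^lx=0$ for all $l$, so $x=0$. We claim that the image of $x\mapsto p_x$ consists of the polynomials $p$ for which $f(l):=\zeta^lp(l)$ satisfies
\begin{equation}\label{eq:ker}
\sum_{j\ge0}c_jf(l-j)=0,\qquad l\in\Z.
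\end{equation}
If $x(l):=F^lx$ and $f(l):=Hx(l)$, then $Cx(l)=c_0f(l)$ and $x(l+1)=Ax(l)-Gf(l)$. Since $x(l)$ grows at most polynomially, backward iteration gives
\begin{equation}\label{eq:xl}
x(l)=-\sum_{j\ge1}A^{j-1}Gf(l-j).
\end{equation}
Applying $C$ yields (\ref{eq:ker}). Conversely, given (\ref{eq:ker}), define $x(l)$ by (\ref{eq:xl}). Then $Cx(l)=c_0f(l)$, and so $x(l+1)=Ax(l)-Gf(l)=Fx(l)$. As $\zeta^{-l}x(l)$ is a polynomial, we have $x(0)\in\cK_\zeta$ and $p=p_{x(0)}$. The claim follows.

For $u(z)=\sum_iu_i(z-\bar\zeta)^i$ holomorphic near $\bar\zeta$, consider
\[
f(l):=\Res_{z=\bar\zeta}\frac{z^{-l-1}u(z)}{(z-\bar\zeta)^{k+1}}=\zeta^l\sum_{i=0}^k\binom{-l-1}i\zeta^{i+1}u_{k-i}.
\]
Every sequence $\zeta^lp(l)$ with $\deg p\le k$ has this form, and the coefficient of $l^k$ in $p$ is $(-1)^k\zeta^{k+1}u(\bar\zeta)/k!$. The Taylor series of $h$ at $0$ converges near $\bar\zeta$, so the left side of (\ref{eq:ker}) is the same residue with $hu$ in place of $u$. It vanishes for all $l$ if and only if $h(z)u(z)=O(|z-\bar\zeta|^{k+1})$. This proves the description of $U_{\zeta,k}$.

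Filtering the polynomials $p_x$ by degree gives the dimension formula. Finally, $p_{(F-\zeta)x}(l)=\zeta\{p_x(l+1)-p_x(l)\}$. By injectivity, $\deg p_x\le k$ if and only if $(F-\zeta I_N)^{k+1}x=0$, which gives the index. \qed

\section{Proof of Theorem \ref{thm:main}}\label{app:B}

By stationarity, it suffices to predict $X_n$ from $X_0,\dots,X_{n-1}$. The entries of these vectors span the same space as those of $Y_0,\dots,Y_{n-1}$ in (\ref{eq:Y}). Put $\eta:=\sum_{k<n}F^{*k}H^*\varepsilon_k$ and
\[
y:=\sum_{k=0}^{n-1}F^{*k}H^*c_0^+Y_k=W_ns_0+\eta,\qquad
y':=\sum_{k=0}^{n-1}F^{*k}C^*QY_k=R_ns_0.
\]
Let $\hat s:=S_ny+S_n'y'$. By (\ref{eq:S}),
\[
S_n'y'=(I_N-S_nM_n)(I_N-E_n)s_0=(I_N-S_nM_n)s_0,
\]
and hence
\begin{equation}\label{eq:err}
s_0-\hat s=S_n(\Lambda^{-1}s_0-\eta).
\end{equation}
For $0\le k<n$, it follows from (\ref{eq:ss}) and (\ref{eq:Y}) that
\[
\langle s_0-\hat s,Y_k\rangle=S_nF^{*k}(C^*-H^*c_0^*)=S_nE_nF^{*k}C^*Q=0,
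\]
because $QCF^k$ vanishes on $\ker R_n$. Thus $\hat s=P_{[0,n-1]}s_0$. By (\ref{eq:err}) and (\ref{eq:S}), the covariance of $s_0-\hat s$ is $S_nM_nS_n=S_n$.

Inserting the definition of $Y_k$ into $y$ and $y'$ and using (\ref{eq:Xi}), we obtain
\[
\hat s=\sum_{i=0}^{n-1}\bigl\{S_nF^{*i}\Xi_{n-i}+S_n'F^{*i}\Xi_{n-i}'\bigr\}X_i.
\]
On the other hand, (\ref{eq:Y}) with $k=n$ reads $X_n=\sum_{j=1}^n\phi_jX_{n-j}+CF^ns_0+c_0\varepsilon_n$, and $\varepsilon_n$ is orthogonal to $s_0,X_0,\dots,X_{n-1}$. Therefore
\[
P_{[0,n-1]}X_n=\sum_{j=1}^n\phi_jX_{n-j}+CF^n\hat s,
\]
which is (\ref{eq:main}). The prediction error is
\begin{equation}\label{eq:res}
X_n-P_{[0,n-1]}X_n=c_0\varepsilon_n+CF^nS_n(\Lambda^{-1}s_0-\eta),
\end{equation}
and its covariance is (\ref{eq:v}). If $r=d$, then $R_n=0$, $S_n=M_n^{-1}$ and $S_n'=0$. \qed

\section{Proof of Theorem \ref{thm:riesz}}\label{app:C}

In this appendix and the next, $m\ge1$, $n\ge N$ is large, and implied constants do not depend on $n$ or on the running indices. Put $\Delta_{\mathrm u}:=\sum_\zeta\Delta_\zeta$ and $\Delta_{\mathrm s}:=I_N-\Delta_{\mathrm u}$. By Theorem \ref{thm:corr}, there is $t\in(0,1)$ with $F^l\Delta_{\mathrm s}=O(t^l)$.

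For fixed $\xi\in\T$, integers $a\le b$ and $f\in C^1[a,b]$, we have
\begin{equation}\label{eq:abel}
\sum_{l=a}^{b-1}\xi^lf(l)=\delta_{\xi,1}\int_a^bf+O\Bigl(\sup|f|+\int_a^b|f'|\Bigr).
\end{equation}
This is comparison with an integral if $\xi=1$, and summation by parts otherwise.

Let $L_k$ be the Legendre polynomials on $[0,1]$, normalized by $L_k(1)=1$. Then $L_k(0)=(-1)^k$ and $\int_0^1L_kL_{k'}=\delta_{kk'}/(2k+1)$. Define
\[
\Psi_\zeta(y):=\sum_{k=0}^{m-1}(2k+1)L_k(y)\Pi_{\zeta,k},\qquad K_n(l):=HF^nS_nF^{*l}H^*.
\]

\begin{lemma}\label{lem:kernel}
We have $HF^nS_n=O(n^{-1})$ and $HF^nS_n'=O(n^{-1})$. Moreover,
\begin{equation}\label{eq:K}
K_n(l)=\frac1n\sum_\zeta\zeta^{n-l}\Psi_\zeta(l/n)+O(n^{-2}+n^{-1}t^l),\qquad 0\le l\le n.
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
Choose an orthonormal basis of each $U_{\zeta,k}$, and let $u$ be one of its members. For $0\le i\le k$ we have $u\in U_{\zeta,i}$. So Theorem \ref{thm:corr} provides $x_i\in\cK_\zeta$, independent of $n$, such that $p_{x_i}(l)$ has leading term $l^iu$. Writing $L_k(y)=\sum_i\ell_iy^i$, set
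\[
x:=\Bigl(\frac{2k+1}n\Bigr)^{1/2}\sum_{i=0}^k\ell_in^{-i}x_i.
\]
Then $x=O(n^{-1/2})$ and
\begin{equation}\label{eq:leg}
HF^lx=n^{-1/2}\zeta^l\{(2k+1)^{1/2}L_k(l/n)u+O(n^{-1})\},\qquad 0\le l\le n.
\end{equation}
Let $J_{\mathrm u}$ have as columns the vectors $x$ for all triples $(\zeta,k,u)$. By Theorem \ref{thm:corr}, there are $\rank\Delta_{\mathrm u}$ of them. Let the columns of $J_{\mathrm s}$ be a fixed basis of $\cN\cap\ran\Delta_{\mathrm s}$, and put $J:=(J_{\mathrm u},J_{\mathrm s})$. Since $\ran\Delta_{\mathrm u}\subset\cN$, the matrix $J$ has $\dim\cN$ columns, all in $\cN$.

By (\ref{eq:abel}), (\ref{eq:leg}) and the orthogonality of the $L_k$,
\[
J_{\mathrm u}^*M_nJ_{\mathrm u}=I+O(n^{-1}).
\]
Since $HF^lJ_{\mathrm s}=O(t^l)$, we have $J_{\mathrm u}^*M_nJ_{\mathrm s}=O(n^{-1/2})$, and $J_{\mathrm s}^*M_nJ_{\mathrm s}$ converges to a positive definite matrix. Taking Schur complements, we see that $J^*M_nJ$ is invertible for large $n$, with
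\[
(J^*M_nJ)^{-1}=\begin{pmatrix}I+O(n^{-1})&O(n^{-1/2})\\O(n^{-1/2})&O(1)\end{pmatrix}.
\]
In particular, the columns of $J$ form a basis of $\cN=\ker R_n$, and $S_n=J(J^*M_nJ)^{-1}J^*$. As $HF^nJ=(O(n^{-1/2}),O(t^n))$, we get
\[
HF^nS_n=\{HF^nJ_{\mathrm u}+O(n^{-3/2})\}J_{\mathrm u}^*+O(n^{-1})J_{\mathrm s}^*.
\]
This is $O(n^{-1})$. Multiplying it by $F^{*l}H^*$ gives
\[
K_n(l)=HF^nJ_{\mathrm u}(HF^lJ_{\mathrm u})^*+O(n^{-2}+n^{-1}t^l),
\]
and (\ref{eq:K}) follows from (\ref{eq:leg}).

Finally, $I_N-S_nM_n$ vanishes on $\cN\supset\ran\Delta_{\mathrm u}$ by (\ref{eq:S}). Hence
\[
HF^n(I_N-S_nM_n)=HF^n\Delta_{\mathrm s}-HF^nS_n\Lambda^{-1}\Delta_{\mathrm s}-\sum_{l<n}K_n(l)HF^l\Delta_{\mathrm s}=O(n^{-1}).
\]
Since $R_n^+=R_N^+$, the bound on $HF^nS_n'$ follows.
\end{proof}

Put $q:=n-j$. By (\ref{eq:N}), $CF^n=c_0HF^n$. By (\ref{eq:N}) and (\ref{eq:Xi}), $F^{*q}\Xi_j'$ is bounded and vanishes for $q\ge N$. Therefore (\ref{eq:main}), (\ref{eq:Xi}) and Lemma \ref{lem:kernel} give
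\begin{equation}\label{eq:basic}
\phi_{n,j}=\phi_j-c_0\sum_{l=q}^{n-1}K_n(l)a_{l-q}+O(n^{-1}),
\end{equation}
where the remainder is zero if $q\ge N$.

\begin{proof}[\bf Proof of (\ref{eq:riesz})]
Define $b_i:=HF^{i-1}\Delta_{\mathrm u}B$ for $i\in\Z$. For $i\ge0$, both $a_i-b_i$ and $\phi_i-c_0b_i$ are $O(t^i)$. Put $\tau:=(1-j/n)^m$, so that $0\le1-\tau\le mj/n$. Since $K_n(l)=O(n^{-1})$, equation (\ref{eq:basic}) yields
\begin{equation}\label{eq:red}
\phi_{n,j}-\tau\phi_j=c_0\Bigl\{(1-\tau)b_j-\sum_{l=q}^{n-1}K_n(l)b_{l-q}\Bigr\}+O(n^{-1}).
\end{equation}
We shall bound the expression in braces in two ways.

Let
\[
\rho_\zeta:=\frac{\zeta^{-m}}{(m-1)!}HF_{\zeta,m-1}B,\qquad \beta_i:=i^{m-1}\sum_\zeta\zeta^i\rho_\zeta.
\]
Then $b_i=\beta_i$ if $m=1$, and $b_i-\beta_i=O((1+|i|)^{m-2})$ if $m\ge2$. By Theorem \ref{thm:corr}, the columns of $\rho_\zeta$ lie in $U_{\zeta,m-1}$. Hence
\[
\Psi_\zeta(y)\rho_\zeta=\psi(y)\rho_\zeta,\qquad \psi(y):=\sum_{k=0}^{m-1}(2k+1)L_k(y).
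\]

Let $I$ be either of the intervals $[q,n)$ and $[0,q)$, and let $|I|$ be its length. We claim that
\begin{equation}\label{eq:I}
\sum_{l\in I\cap\Z}K_n(l)b_{l-q}=n^{m-1}\int_{I/n}\psi(y)\Bigl(y-\frac qn\Bigr)^{m-1}dy\sum_\zeta\zeta^j\rho_\zeta+O\Bigl(\frac{(1+|I|)^{m-1}}n\Bigr).
\end{equation}
Indeed, $|l-q|\le|I|$ on $I$. So dropping the remainder in (\ref{eq:K}) and replacing $b$ by $\beta$ both produce errors of the stated size. What is left is
\[
\frac1n\sum_{\zeta,\zeta'}\sum_{l\in I\cap\Z}\zeta^{n-l}(\zeta')^{l-q}(l-q)^{m-1}\Psi_\zeta(l/n)\rho_{\zeta'}.
\]
The function $l\mapsto(l-q)^{m-1}\Psi_\zeta(l/n)$ has supremum and variation $O((1+|I|)^{m-1})$ on $I$. Thus (\ref{eq:abel}) gives (\ref{eq:I}).

To evaluate the integrals, put
\[
f_0(x):=\int_0^{1-x}\psi(y)(y-1+x)^{m-1}dy,\qquad f_1(x):=\int_{1-x}^1\psi(y)(y-1+x)^{m-1}dy.
\]
We have $\int_0^1\psi p=p(1)$ for polynomials $p$ of degree less than $m$, so $f_0(x)+f_1(x)=x^{m-1}$. The polynomial $f_0$ has degree at most $2m-1$ and a zero of order at least $m$ at $1$. At $0$ it equals $x^{m-1}+O(x^m)$, because $f_1(x)=O(x^m)$. These properties force $f_0(x)=x^{m-1}(1-x)^m$. With $x=j/n$, (\ref{eq:I}) becomes
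\begin{align}
\sum_{l=q}^{n-1}K_n(l)b_{l-q}&=(1-\tau)\beta_j+O(j^{m-1}/n),\label{eq:right}\\
\sum_{l=0}^{q-1}K_n(l)b_{l-q}&=\tau\beta_j+O((1+q)^{m-1}/n).\label{eq:left}
\end{align}
Since $(1-\tau)(b_j-\beta_j)=O(j^{m-1}/n)$, it follows from (\ref{eq:right}) that (\ref{eq:red}) is $O(j^{m-1}/n)$.

For the second bound, let $V:=F^{-q-1}\Delta_{\mathrm u}B$. This matrix is $O((1+q)^{m-1})$, and its columns lie in $\cN$, so $V=S_nM_nV$. Multiplying by $HF^n$ gives
\[
b_j=HF^nS_n\Lambda^{-1}V+\sum_{l=0}^{n-1}K_n(l)b_{l-q}.
\]
By Lemma \ref{lem:kernel} and (\ref{eq:left}), the expression in braces in (\ref{eq:red}) is therefore $\tau(\beta_j-b_j)+O((1+q)^{m-1}/n)$. The first term is zero if $m=1$, and is $O((q/n)^mn^{m-2})=O(q^{m-1}/n)$ if $m\ge2$. As $1+q=n+1-j$, this proves (\ref{eq:riesz}) for large $n$. Enlarging $K$ covers the remaining $n$.
\end{proof}

\begin{proof}[\bf Proof of (\ref{eq:sums})]
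Choose $\zeta$ of index $m$. If $CF_{\zeta,m-1}B$ were zero, then so would be $CF^aF_{\zeta,m-1}F^bB=\zeta^{a+b}CF_{\zeta,m-1}B$ for all $a,b\ge0$. Observability and controllability would then give $F_{\zeta,m-1}=0$, a contradiction. Hence $c_0\rho_\zeta\ne0$.

Now $j^{1-m}\|\phi_j\|=\|\sum_\zeta\zeta^jc_0\rho_\zeta\|+o(1)$. The main term is an almost periodic sequence, so it has a mean value $\chi$. This value is positive, since the mean of $\zeta^{-j}\sum_{\zeta'}(\zeta')^jc_0\rho_{\zeta'}$ is $c_0\rho_\zeta$. Summation by parts gives, for every polynomial $f$,
\[
n^{-m}\sum_{j=1}^nf(j/n)\|\phi_j\|\to\chi\int_0^1f(x)x^{m-1}dx.
\]
Taking $f=1$ proves the first relation. By (\ref{eq:riesz}),
\[
\sum_{j=1}^n\|\phi_{n,j}-\phi_j\|=\sum_{j=1}^n\{1-(1-j/n)^m\}\|\phi_j\|+O(n^{m-1}).
\]
The second relation follows, because $\int_0^1x^{m-1}(1-x)^mdx=m^{-1}\binom{2m}m^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:FH}}\label{app:D}

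By (\ref{eq:D}), $\Psi_\zeta(1)=D_\zeta^2$ and $\Psi_\zeta(0)=-D_\zeta\cos(\pi D_\zeta)$. Equation (\ref{eq:v}) reads $v_n=c_0\{I_r+K_n(n)\}c_0^*$, so (\ref{eq:K}) gives (\ref{eq:vn}). For fixed $j$ and $n\ge j+N$, there is no remainder in (\ref{eq:basic}), and (\ref{eq:K}) gives (\ref{eq:fixed}).

Let $r=d$ from now on. By (\ref{eq:vn}),
\[
\log\det v_k=\log|\det c_0|^2+\varkappa/k+O(k^{-2}).
\]
Since $\det T_n(w)=\det\gamma(0)\prod_{k=1}^{n-1}\det v_k$ and every factor is positive, (\ref{eq:det}) follows.

It remains to prove (\ref{eq:pacf}). The reversed process $\tilde X_k:=X_{-k}$ is an ARMA process with factor $\tilde h(z):=h_\sharp(\bar z)^*$. We mark the objects of Section \ref{sec:2} for this process by a tilde. Write the spectral representation as $X_k=\int e^{-ik\theta}\sigma(d\theta)$. Then $\varepsilon_k=\int e^{-ik\theta}h^{-1}\sigma(d\theta)$ and $\tilde\varepsilon_k=\int e^{ik\theta}(h_\sharp^*)^{-1}\sigma(d\theta)$. Hence
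\[
\langle\varepsilon_{-i},\tilde\varepsilon_j\rangle=\hat\Phi(j-i),\qquad\text{where }\ \Phi(z)=\sum_{l\in\Z}\hat\Phi(l)z^l.
\]
The coefficients $\hat\Phi(l)$ decay exponentially as $|l|\to\infty$.

Put $e_n:=c_0^{-1}(X_0-P_{[-n,-1]}X_0)$ and $\alpha_{n,j}:=\langle e_n,\tilde\varepsilon_j\rangle$. The matrix $\langle X_{-i},\tilde\varepsilon_n\rangle$ is zero for $i<n$ and equals $h_\sharp(0)^*$ for $i=n$. So
\begin{equation}\label{eq:end}
\alpha_{n,n}=-c_0^{-1}\phi_{n,n}h_\sharp(0)^*.
\end{equation}
We first compute $\alpha_{n,j}$ for $n/3\le j\le2n/3$, and then extrapolate to $j=n$.

Shifting (\ref{eq:res}) in time gives
\[
e_n=\varepsilon_0-\sum_{i=1}^nK_n(n-i)\varepsilon_{-i}+HF^nS_n\Lambda^{-1}s_{-n}.
\]
For $n/3\le j\le2n/3$, the first and last terms contribute exponentially small amounts to $\alpha_{n,j}$. In the middle term, we use (\ref{eq:K}), the estimate $\Psi_\zeta(1-i/n)=\Psi_\zeta(1-j/n)+O(|i-j|/n)$, and the identity $\sum_{i\in\Z}\zeta^i\hat\Phi(j-i)=\zeta^j\Phi(\bar\zeta)$. The result is
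\begin{equation}\label{eq:bulk}
\alpha_{n,j}+\frac1n\sum_\zeta\zeta^j\Psi_\zeta(1-j/n)\Phi(\bar\zeta)=O(n^{-2}),\qquad n/3\le j\le2n/3.
\end{equation}

By (\ref{eq:Y}) for the reversed process started at time $1$, the vector $\tilde H\tilde F^{j-1}\tilde s_1+\tilde\varepsilon_j$ is a linear combination of $X_{-1},\dots,X_{-j}$. For $j\le n$ it is therefore orthogonal to $e_n$, which means that
\[
\alpha_{n,j}=-\langle e_n,\tilde s_1\rangle\tilde F^{*(j-1)}\tilde H^*,\qquad 1\le j\le n.
\]
The matrices $\langle e_n,\tilde s_1\rangle$ are bounded, and the eigenvalues of $\tilde F$ lie in $\overline{\D}$ by Theorem \ref{thm:corr}. Hence, for $n/3\le j\le n$ and up to an error exponentially small in $n$, each entry of the left side of (\ref{eq:bulk}) has the form
\[
f_n(j)=\sum_{\xi\in\cZ'}\xi^jp_{n,\xi}(j/n).
\]
Here $\cZ'\subset\T$ is a fixed finite set, and the $p_{n,\xi}$ are polynomials of bounded degree.

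Let $A_n$ be the sum of the squared moduli of the coefficients of these polynomials. By (\ref{eq:abel}),
\[
\frac1n\sum_{n/3\le j\le2n/3}|f_n(j)|^2=\sum_{\xi\in\cZ'}\int_{1/3}^{2/3}|p_{n,\xi}(y)|^2dy+O(A_n/n).
\]
For large $n$, the right side is at least a fixed positive multiple of $A_n$. By (\ref{eq:bulk}), the left side is $O(n^{-4})$. Thus $A_n=O(n^{-4})$, and so $f_n(n)=O(n^{-2})$. In other words, the estimate (\ref{eq:bulk}) also holds at $j=n$. Together with (\ref{eq:end}) and the value of $\Psi_\zeta(0)$, this is (\ref{eq:pacf}). \qed

\begin{thebibliography}{99}

\bibitem{Bax} G. Baxter, An asymptotic result for the finite predictor, Math. Scand. 10 (1962), 137--144.

\bibitem{Bo} A. B\"ottcher, The constants in the asymptotic formulas by Rambour and Seghier for inverses of Toeplitz matrices, Integral Equations Operator Theory 50 (2004), 43--55.

\bibitem{CGS} S. W. Chan, G. C. Goodwin and K. S. Sin, Convergence properties of the Riccati difference equation in optimal filtering of nonstabilizable systems, IEEE Trans. Automat. Control 29 (1984), 110--118.

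\bibitem{CK} P. Chigansky and M. Kleptsyna, Asymptotic analysis of the finite predictor for fractional Gaussian noise, arXiv:2504.01562.

\bibitem{GK} I. Gohberg and M. A. Kaashoek, Block Toeplitz operators with rational symbols, Oper. Theory Adv. Appl. 35 (1988), 385--440.

\bibitem{GR} U. Grenander and M. Rosenblatt, Statistical Analysis of Stationary Time Series, Wiley, 1957.

\bibitem{HT} S. C. Hillmer and G. C. Tiao, Likelihood function of stationary multiple autoregressive moving average models, J. Amer. Statist. Assoc. 74 (1979), 652--660.

\bibitem{I20} A. Inoue, Closed-form expression for finite predictor coefficients of multivariate ARMA processes, J. Multivariate Anal. 176 (2020), 104578; arXiv:1805.04820.

\bibitem{I23} A. Inoue, Explicit formulas for the inverses of Toeplitz matrices, with applications, Probab. Theory Related Fields 185 (2023), 513--552; arXiv:2105.01165.

\bibitem{IK} A. Inoue and Y. Kasahara, Explicit representation of finite predictor coefficients and its applications, Ann. Statist. 34 (2006), 973--993.

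\bibitem{IKP} A. Inoue, Y. Kasahara and M. Pourahmadi, Baxter's inequality for finite predictor coefficients of multivariate long-memory stationary processes, Bernoulli 24 (2018), 1202--1232.

\bibitem{Ka} T. Kailath, Linear Systems, Prentice-Hall, 1980.

\bibitem{KSH} T. Kailath, A. H. Sayed and B. Hassibi, Linear Estimation, Prentice Hall, 2000.

\bibitem{LDA} M. Lippi, M. Deistler and B. Anderson, High-dimensional dynamic factor models: a selective survey and lines of future research, arXiv:2202.07745.

\bibitem{MMS} A. Mart\'{\i}nez-Finkelshtein, K. T.-R. McLaughlin and E. B. Saff, Asymptotics of orthogonal polynomials with respect to an analytic weight with algebraic singularities on the circle, Int. Math. Res. Not. (2006); arXiv:math/0605715.

\bibitem{New} P. Newbold, The exact likelihood function for a mixed autoregressive-moving average process, Biometrika 61 (1974), 423--426.

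\bibitem{RS} P. Rambour and A. Seghier, Formulas for the inverses of Toeplitz matrices with polynomially singular symbols, Integral Equations Operator Theory 50 (2004), 83--114.

\bibitem{Roz} Yu. A. Rozanov, Stationary Random Processes, Holden-Day, 1967.

\bibitem{Wid} H. Widom, Toeplitz determinants with singular generating functions, Amer. J. Math. 95 (1973), 333--383.

\end{thebibliography}

\end{document}
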